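# Strong Coordination over Noisy Channels Has No Computable Capacity Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two nodes that must produce actions with a prescribed joint distribution by communicating over a discrete memoryless channel (DMC), with limited common and local randomness. Obead, Kliewer and Vellambi gave an inner bound for this problem and left its optimality open. We first derive a strictly larger inner bound, which is tight for a class of additive problems containing their binary example. We then show that no single-letter or finite-letter formula describes the capacity region in general. From any Turing machine we construct a target distribution and a DMC, both finite and rational. If the machine halts, exact coordination is possible without any randomness. If it does not, the total variation tends to one exponentially fast, even with unlimited local randomness and any preassigned rates of common randomness and extra noiseless communication. The least rate of common randomness therefore cannot be approximated by an algorithm. The proof combines a new rigidity lemma for coordination codes with the undecidability theorem behind the disproof of the Aldous–Lyons conjecture.

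## I. Introduction

Coordination asks which joint behavior separated nodes can achieve with limited communication [2]. *Empirical* coordination prescribes the histogram of their actions. *Strong* coordination requires the whole action sequence to be close in total variation to an i.i.d. sequence.

Over noise-free links, the tradeoff between communication and common randomness is known [3], [4], as are the required rates of local randomness [5]. Over a DMC with unlimited randomness, only the channel capacity matters [4], [6]; see [7] for recent second-order results. With limited common randomness, Haddadpour et al. [6] gave a hybrid-coding inner bound and an outer bound. Cervia et al. [8] treated a variant in which the channel signals are also coordinated. Obead, Kliewer and Vellambi [1, Theorem 1] gave an inner bound that accounts for local randomness at both nodes, and asked whether it is optimal.

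In this work we answer that question in the negative, in two steps. Theorem 1 enlarges the inner bound of [1] by relaxing the constraint on the local randomness of the receiver. Theorem 2 shows that no improvement of this kind can be final, because the capacity region is uncomputable. In particular, the region has no computable single-letter characterization in the sense sought by Körner [9]. The inner bounds of [1], [6] and Theorem 1 overestimate the required common randomness by arbitrarily large amounts, even when applied to blocks of any computable length.

Undecidability is known for channels with memory [10], and was used in [11] to exclude certain finite-letter formulas for such channels. It is also known for the solvability of network coding problems [12] and for an entanglement-assisted zero-error problem [13]. The present problem is classical, memoryless and point-to-point, and it allows a nonzero error.

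Our source of hardness is a theorem of Bowen, Chapman, Lubotzky and Vidick [14], [15], which builds on MIP\* = RE [16] and which we use as a black box. The main new step is to force every coordination code to act essentially as a permutation. For this we use incidences between points and polynomials, in the spirit of the point–line example of non-extractable mutual information [17], and an argument of Friedgut–Kalai–Naor type [18]. The exponential converse uses a change of measure as in [19], [20].

Sections II and III fix the notation and the problem. Section IV derives the inner bound, and Section V proves uncomputability. Section VI returns to the binary example of [1], and Section VII concludes.

## II. Notation

Alphabets are finite, logarithms are binary, and $[n]=\{1,\dots,n\}$. We write $h_2$ for the binary entropy, $\mathbb D$ for the Kullback–Leibler divergence and $\mathbb C_W$ for the capacity of a DMC $W$. The $n$-fold product of a probability mass function (pmf) $P$ is $P^n$. The total variation and the *overlap* of two pmfs are
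$$\|P-Q\|_{TV}=\tfrac12\sum_x|P(x)-Q(x)|,\qquad \operatorname{ov}(P,Q)=\sum_x\min\{P(x),Q(x)\}=1-\|P-Q\|_{TV}.$$

## III. Problem Definition

Fix a target pmf $Q_{XY}$ and a DMC $W=W_{B|A}$. Node $\mathsf X$ observes $X^n\sim Q_X^n$. Independently, $J$, $M_1$ and $M_2$ are independent and uniform on sets of sizes $\lfloor2^{nR_o}\rfloor$, $\lfloor2^{n\rho_1}\rfloor$ and $\lfloor2^{n\rho_2}\rfloor$. We omit the floors from now on. Node $\mathsf X$ sends a function $A^n$ of $(X^n,J,M_1)$ through $W^n$. Node $\mathsf Y$ receives $B^n$ and outputs a function $Y^n$ of $(B^n,J,M_2)$. Let $\hat P$ be the resulting pmf of $(X^n,Y^n)$.

A triple $(R_o,\rho_1,\rho_2)$ is *achievable* if $\|\hat P-Q^n_{XY}\|_{TV}$ can be made arbitrarily small. The *capacity region* $\mathcal R$ is the closure of the set of achievable triples, and $R_o^*$ is the infimum of $R_o$ over $\mathcal R$. A *stochastic code* may use arbitrary conditional pmfs $P_{A^n|X^nJ}$ and $P_{Y^n|B^nJ}$, that is, unlimited local randomness.

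Call a pmf *admissible* if it has the form $Q_XP_{UA|X}W_{B|A}P_{Y|UB}$ and has marginal $Q_{XY}$. For such a pmf put $\Delta=I(U;B)-I(U;X)$. Eliminating the auxiliary rates in [1, Theorem 1] shows that every triple of that bound satisfies, for some admissible pmf,
$$\Delta>0,\quad R_o+\Delta>I(U;Y|X),\quad R_o+\rho_1>I(UA;Y|X),\quad \rho_2>H(Y|UB).\tag{1}$$
The first two conditions form the inner bound of [6].

## IV. Joint Coordination Channel Coding

### A. Inner Bound: Achievability

We start from the hybrid scheme of [1], [6] and replace its two random maps by short random tables. The following variant of the soft covering lemma [3] determines the table lengths.

**Lemma 1 (Sampling).** *Let $(X,S,Z,Y)\sim P_XP_{S|X}P_{Z|S}P_{Y|XSZ}$. For each $s$ and $m\in[D]$, draw $z(s,m)$ independently from $P_{Z|S}(\cdot|s)$. Let $P'_{XY}$ be the pmf obtained when $Z$ is replaced by $z(S,M)$, with $M$ uniform on $[D]$. For every conditional pmf $Q_{Y|X}$ and every $\delta>0$,*
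$$\mathbb E\|P'_{XY}-P_{XY}\|_{TV}\le\sqrt\delta+\mathbb P\big[P(S|X)\,P(Y|X,S,Z)>\delta D\,Q(Y|X)\big].$$

*Proof.* For fixed $(x,y)$, the number $P'(y|x)$ is the sum of the independent terms $P(s|x)P(y|x,s,z(s,m))/D$, and its mean is $P(y|x)$. Split each term according to whether it exceeds $\delta Q(y|x)$. The small parts have total variance at most $\delta Q(y|x)P(y|x)$. The large parts contribute at most twice their mean to $\mathbb E|P'(y|x)-P(y|x)|$. Sum over $y$ using Cauchy–Schwarz, and average over $x$. ∎

**Theorem 1.** *Take an admissible pmf for which $\Delta>0$ or $U$ is constant. A nonnegative triple is achievable if*
$$R_o+\Delta>I(U;Y|X),\tag{2a}$$
$$R_o+\rho_1>I(UA;Y|X),\tag{2b}$$
$$R_o+\rho_2+\Delta>H(Y|X)-H(B|UX),\tag{2c}$$
$$R_o+\rho_1+\rho_2>H(Y|X)-H(B|A).\tag{2d}$$

*Proof.* Choose $R_c\in(I(U;X),I(U;B))$ so that (2a) and (2c) still hold with $R_c-I(U;X)$ in place of $\Delta$. If $U$ is constant, take $R_c=0$. Draw i.i.d. codewords $U^n(j,i)$, for $j\in[2^{nR_o}]$ and $i\in[2^{nR_c}]$.

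*1) Allied scheme.* Under $\check P$, let $(J,I)$ be uniform and pass $U^n=U^n(J,I)$ through the memoryless channel $P_{XABY|U}$. Since $R_c>I(U;X)$ and $R_o+R_c>I(U;XY)$, soft covering [3] gives
$$\mathbb E\|\check P_{X^nJ}-Q_X^nP_J\|_{TV}\to0,\qquad \mathbb E\|\check P_{X^nY^n}-Q^n_{XY}\|_{TV}\to0.$$
Since $R_c<I(U;B)$, the index $I$ can be decoded from $(B^n,J)$ with vanishing average error. For constant $U$, the first limit and the decoding are trivial.

Let $P^{(0)}$ be $\check P$ with its $(X^n,J)$-marginal replaced by $Q_X^nP_J$. Then $\mathbb E\|P^{(0)}-\check P\|_{TV}\to0$. Averaged over the codebook, $(U^n,X^n,A^n,B^n,Y^n)$ is therefore within $o(1)$ of i.i.d. in total variation. Put $\delta=1/n$.

*2) Local randomness at Node $\mathsf X$.* Apply Lemma 1 with $S=(X^n,J)$, $Z=(I,A^n)$ and $D=2^{n\rho_1}$, and call the new pmf $P^{(1)}$. The exceptional event is
$$2^{-n(R_o+\rho_1)}P^n_{Y|UA}(Y^n|U^n,A^n)>\delta\,Q^n_{Y|X}(Y^n|X^n).$$
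Its probability vanishes by the law of large numbers and (2b), because $I(UA;Y|X)=H(Y|X)-H(Y|UA)$. Note that the average of $P^{(1)}$ over the table is $P^{(0)}$.

*3) Local randomness at Node $\mathsf Y$.* Apply Lemma 1 to $P^{(1)}$ with $S=(J,I,B^n)$, $Z=Y^n$ and $D=2^{n\rho_2}$. We must show that, with probability tending to one,
$$P^{(1)}(J,I,B^n|X^n)\le\delta\,2^{n\rho_2}Q^n_{Y|X}(Y^n|X^n).\tag{3}$$
The left side is a sum over the $2^{n\rho_1}$ entries of the encoder's table at $(X^n,J)$. The entry actually used contributes $2^{-n(R_o+\rho_1)}W^n(B^n|A^n)$. Given the codebook and the realized variables, the other entries contribute in expectation at most
$$P^{(0)}(J,I,B^n|X^n)=2^{-n(R_o+R_c)}\,\frac{P^n_{XB|U}(X^n,B^n|U^n)}{\check P(X^n|J)}.$$
The denominator is at least $\delta Q_X^n(X^n)$ with probability $1-\delta-o(1)$. By Markov's inequality and the law of large numbers, the left side of (3) is then, with high probability, at most
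$$2^{-n(R_o+\rho_1+H(B|A))+o(n)}+2^{-n(R_o+R_c-I(U;X)+H(B|UX))+o(n)}.$$
Thus (2c) and (2d) imply (3).

Finally, let Node $\mathsf Y$ use its estimate of $I$ in place of $I$. This changes the expected total variation by at most the average decoding error. Hence some codebook and tables form the required code. ∎

*Remark.* Every admissible pmf satisfies
$$\begin{aligned}H(Y|X)&=I(U;Y|X)+I(B;Y|UX)+H(Y|UB)\\&=I(UA;Y|X)+I(B;Y|UAX)+H(Y|UB).\end{aligned}\tag{4}$$
Since $I(B;Y|UX)\le H(B|UX)$ and $I(B;Y|UAX)\le H(B|A)$, conditions (1) imply (2). So Theorem 1 contains [1, Theorem 1]. Section VI shows that the inclusion can be strict.

### B. Capacity Region for a Special Case

**Proposition 1.** *Let all alphabets be one finite abelian group. Let the channel be $B=A+Z$ and the target be $Y=X+Z+Z'$, with $X,Z,Z'$ independent. Then $\mathcal R$ consists of the nonnegative triples with*
$$R_o+\rho_1+\rho_2\ge\rho^*:=H(Z+Z')-H(Z).$$

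*Proof.* Use Theorem 1 with $U$ constant. The choice $A=X$, $Y=B+Z'$ puts $(\rho^*,0,0)$ and $(0,0,\rho^*)$ in $\mathcal R$. The choice $A=X+Z'$, $Y=B$ gives $(0,\rho^*,0)$. Time sharing and discarding randomness give the rest.

Conversely, $Y^n$ is a function of $(X^n,J,M_1,M_2,Z^n)$, so every code has $H(Y^n|X^n)\le n(R_o+\rho_1+\rho_2+H(Z))$. By continuity of entropy, $\frac1nH(Y^n|X^n)$ tends to $H(Z+Z')$ as the total variation vanishes. ∎

## V. Uncomputability of the Capacity Region

We turn the halting problem into a question about perfect matchings. We then build a coordination problem that can only be solved by finding a good matching.

### A. A Matching Problem

Let $\mathcal G$ be a finite set of generators, $\mathcal K$ a finite set of words in the free group on $\mathcal G$, and $\mathcal D$ a family of subsets of $\mathcal K$. Given permutations $\sigma=(\sigma_g)_{g\in\mathcal G}$ of $[n]$, call a point $i$ *valid* if $\{w\in\mathcal K:w(\sigma)i=i\}\in\mathcal D$.

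**Theorem A** ([14, Theorems 7.3 and 7.4 and the deduction following them]; Theorem 7.4 is proved in [15]). *An algorithm maps each Turing machine $\mathsf M$ to $(\mathcal G,\mathcal K,\mathcal D)$ and a rational $\lambda\in(0,1]$ with the following properties. If $\mathsf M$ halts, then for some $n$ and $\sigma$ all points are valid. Otherwise, for all $n$ and $\sigma$, at least $\lambda n$ points are invalid.*

In [14] a test is a distribution over finitely many challenges. We have replaced it by the conjunction of the challenges of positive probability, which preserves both conclusions.

Let $m$ be even, let $\mathcal V=\mathbb F_2^d\times\mathbb F_2^d$, and let $F$ be a linear map on $\mathcal V^m$. The elements of $[n]\times[m]$ are called *ports*; the ports $(i,\cdot)$ belong to the *vertex* $i$. A labeling $\mathbf v=(\alpha,\beta)$ assigns a label $(\alpha_e,\beta_e)\in\mathcal V$ to each port $e$. We write $F\mathbf v$ for the result of applying $F$ at every vertex.

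For a perfect matching $\tau$ of the ports, viewed as an involution, put $(\tau\alpha)_e=\alpha_{\tau(e)}$ and
$$\mathcal C_\tau=\{\mathbf v=(\alpha,\beta):\ \beta=\tau\alpha,\ F\mathbf v=0\}.$$
This is a Tanner code [21] on the graph defined by $\tau$.

**Lemma 2 (Matching problem).** *An algorithm maps $\mathsf M$ to $m,d,F$ and a rational $\gamma\in(0,1)$, with $\dim\ker F\ge2$, as follows. If $\mathsf M$ halts, then $\dim\mathcal C_\tau=n$ for some $n$ and $\tau$. Otherwise $\dim\mathcal C_\tau\le(1-\gamma)n$ for all $n$ and $\tau$.*

The proof is in Appendix A.

### B. Target, Channel and Coding Scheme

Put $t=|\mathcal V|$ and $\mu=t+\frac12$, and fix a bijection $\iota:\mathcal V\to[t]$. An integer $k>4t$ and a prime $q>k$ will be chosen later. Put $L=\log q$.

*Polynomial* will mean a polynomial over $\mathbb F_q$ of degree less than $k$. A *configuration of weight $r$* is a set of $r$ points of $\mathbb F_q^2$ with distinct abscissas. There are $\binom qr q^r$ of them. For $r\le2t$, exactly $q^{k-r}$ polynomials pass through each one. To *blur* a configuration is to replace it by a uniformly random polynomial through it. Blurring a uniform configuration of given weight yields a uniform polynomial.

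A *port symbol* consists of a label $v\in\mathcal V$ and two *slots*. The *primary* slot holds a configuration of weight $\iota(v)\le t$. The *secondary* slot holds a configuration of weight $2t+1-\iota(v)>t$. The two weights always add up to $2\mu$.

- **Target $Q_0$.** The action $X$ consists of $m$ independent port symbols. Each has a uniform label and, given the label, independent uniform configurations. The action $Y$ consists of $F(v_1,\dots,v_m)$ and independent blurs of the $2m$ configurations.
- **Channel $W_0$.** The input consists of $m$ arbitrary port symbols and $md-1$ bits. The output consists of these bits, independent blurs of the $2m$ configurations, and the $md$ bits
$$(\beta_{2j-1}+\alpha_{2j},\ \beta_{2j}+\alpha_{2j-1}),\qquad j\in[m/2].$$

The channel thus pairs up its ports and reveals sums of their labels. The output alphabet has $q^{2mk}2^{2md-1}$ letters, and every input has output entropy $2m(k-\mu)L$. A uniform output is attainable, so
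$$I(X;Y)=2m\mu L+\operatorname{rank}F<2m\mu L+2md-1=\mathbb C_{W_0}.\tag{5}$$

**Lemma 3 (Exact scheme).** *If $\dim\mathcal C_\tau=n$, then a code of length $n$ without any randomness has $\hat P=Q_0^n$.*

*Proof.* Node $\mathsf X$ places its port symbols on the channel ports so that the pairs of $\tau$ occupy paired ports. Node $\mathsf Y$ undoes this placement on the polynomials, which then have the required conditional distribution. It also learns $\beta+\tau\alpha$.

The linear map $\alpha\mapsto F(\alpha,\tau\alpha)$ has rank $nmd-\dim\mathcal C_\tau=n(md-1)$. Its value can therefore be sent in the noiseless bits. Node $\mathsf Y$ outputs $F\mathbf v=F(\alpha,\tau\alpha)+F(0,\beta+\tau\alpha)$. ∎

### C. Converse Analysis

Boldface letters denote blocks of length $n$. The first lemma holds for every target and channel.

**Lemma 4 (Change of measure).** *Let $0<c\le\frac14$. Suppose that a stochastic code without common randomness has $\operatorname{ov}(\hat P,Q^n)\ge2^{-cn}$. Then there are random variables $\Omega=(\mathbf X,\mathbf A)$, $\mathbf B$ and $\mathbf Y$ such that*

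- *(P1) given $\Omega$, the block $\mathbf B$ has pmf $W^n(\cdot|\mathbf A)$;*
- *(P2) $P_{\mathbf{XY}}\le2^{cn}Q^n$ pointwise;*
- *(P3) $I(\Omega;\mathbf Y|\mathbf B)\le\zeta n$, where $\zeta=c+h_2(\sqrt c)+\sqrt c\log|\mathcal B|$.*

*Proof.* Multiply the joint pmf of the code by $\min\{1,Q^n(\mathbf x,\mathbf y)/\hat P(\mathbf x,\mathbf y)\}$ and normalize. The resulting variables $(\Omega,\tilde{\mathbf B},\mathbf Y)$ satisfy (P2), and their divergence from the pmf of the code is at most $cn$. By the chain rule for divergence,
$$\mathbb E\,\mathbb D\big(P_{\tilde{\mathbf B}|\Omega}\,\|\,W^n(\cdot|\mathbf A)\big)\le cn,\qquad I(\Omega;\mathbf Y|\tilde{\mathbf B})\le cn.$$

Marton's inequality [19] couples any pmf $\nu$ on $\mathcal B^n$ to any product pmf $\nu'$ with expected Hamming distance at most $\sqrt{n\mathbb D(\nu\|\nu')}$. Apply it for each value of $\Omega$, drawing $\mathbf B$ independently of $\mathbf Y$ given $(\Omega,\tilde{\mathbf B})$. Then (P1) holds, and by Jensen's inequality $\mathbf B$ and $\tilde{\mathbf B}$ differ in at most $n\sqrt c$ letters on average. Fano's inequality, applied letter by letter, now gives
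$$I(\Omega;\mathbf Y|\mathbf B)\le H(\tilde{\mathbf B}|\mathbf B)+I(\Omega\mathbf B;\mathbf Y|\tilde{\mathbf B})=H(\tilde{\mathbf B}|\mathbf B)+I(\Omega;\mathbf Y|\tilde{\mathbf B})\le\zeta n.\qquad∎$$

The next lemma recognizes when a random variable depends on only one of many independent inputs. It is a variant of [18] for large alphabets, and is proved in Appendix B.

**Lemma 5 (One relevant coordinate).** *Let $Z=(Z_1,\dots,Z_N)$ have independent coordinates. Obtain $Z'$ by redrawing each coordinate independently with probability $\frac12$. Let $Y$ and $Y'$ be the outputs of independent uses of one channel on $Z$ and on $Z'$. Put*
$$\kappa=\sum_y\mathbb P[Y=y]^2,\qquad \delta=\tfrac12+\kappa-\mathbb P[Y=Y'].$$
*Then $\delta\ge0$, and for some $j$ the most likely value of $Y$ given $Z_j$ differs from $Y$ with probability at most $40\delta$.*

We now return to $(Q_0,W_0)$ and assume (P1)–(P3) with $c+\zeta\le1$. The constants in $O(\cdot)$ depend only on $m,d,k$, and can be computed from them. They do not depend on $q$ or $n$.

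The source and the channel each have $N=2mn$ slots. Source slot $e$ has configuration $X_e$, weight $r_e$ and polynomial $Y_e$. Channel slot $j$ has configuration $A_j$, weight $s_j$ and polynomial $B_j$. We always have $\sum_er_e=\sum_js_j=\mu N$. Let $\mathbf v$ be the labels of $\mathbf X$. By (P2), each $Y_e$ passes through $X_e$, and the remaining part of $\mathbf Y$ equals $F\mathbf v$.

Put $\Lambda=\mathbb E\sum_e\log\binom q{r_e}$, so that $\Lambda\ge\mu NL-O(N)$. Property (P2) gives
$$H(\mathbf X)\ge2mdn+\mu NL+\Lambda-cn,\qquad H(\mathbf Y)\ge kNL-cn.\tag{6}$$
Properties (P1) and (P3), with (5), give
$$I(\Omega;\mathbf B\mathbf Y)\le\mu NL+n(2md-1+\zeta).\tag{7}$$
Consequently,
$$H(\mathbf Y|\Omega)\ge(k-\mu)NL-O(N).\tag{8}$$

**Lemma 6 (Rigidity).** *Let $\Omega'$ be a conditionally independent copy of $\Omega$ given $(\mathbf B,\mathbf Y)$. There is a bijection $\pi$ from source slots to channel slots, depending only on $\Omega'$ and mapping primary slots to primary slots, such that*
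$$\mathbb E\,\big|\{e:r_e\ne s_{\pi(e)}\}\big|\le\eta N,\qquad \eta=6\mu/k+O(1/L).$$

*Proof.*

*1) Redrawing half of the noise preserves half of the output.* Let $T$ be a uniformly random subset of the channel slots, independent of everything else. Obtain $\mathbf B'$ from $\mathbf B$ by blurring $A_j$ afresh for $j\in T$. Draw $\mathbf Y'$ from $P_{\mathbf Y|\Omega\mathbf B}(\cdot|\Omega,\mathbf B')$ with fresh randomness. Then $(\Omega,\mathbf B',\mathbf Y')$ has the same pmf as $(\Omega,\mathbf B,\mathbf Y)$, and
$$\begin{aligned}
I(\mathbf X;\mathbf Y\mathbf Y')&\le I(\Omega;\mathbf B)+I(\Omega;\mathbf B'|\mathbf BT)+I(\Omega;\mathbf Y\mathbf Y'|\mathbf B\mathbf B'T)\\
&\overset{(a)}\le I(\Omega;\mathbf B)+\tfrac12\sum_jH(A_j|B_j)+I(\Omega;\mathbf Y|\mathbf B)+I(\Omega;\mathbf Y'|\mathbf B')\\
&\overset{(b)}\le\tfrac32\mu NL+O(N).
\end{aligned}$$
In this chain:

- (a) holds because $\mathbf B'$ is independent of $\Omega$ given $(\mathbf B,T,(A_j)_{j\in T})$, and because $H(\mathbf Y\mathbf Y'|\Omega\mathbf B\mathbf B'T)=H(\mathbf Y|\Omega\mathbf B)+H(\mathbf Y'|\Omega\mathbf B')$.
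- (b) uses (7), (P3) and $H(A_j|B_j)\le\log 2t+L\,\mathbb Es_j$. Indeed, given $B_j$, the configuration $A_j$ is determined by its weight and its abscissas.

By (6), it follows that $H(\mathbf X|\mathbf Y\mathbf Y')\ge\frac12\mu NL-O(N)$.

On the other hand, fix $\mathbf v$, $\mathbf Y$ and $\mathbf Y'$. If $Y_e=Y_e'$, at most $q^{r_e}$ values of $X_e$ are possible. If $Y_e\ne Y'_e$, the abscissas of $X_e$ are roots of $Y_e-Y'_e$, so at most $2^k$ values are possible. Since $H(\mathbf v)=O(N)$, we obtain
$$\mathbb E\sum_er_e\mathbf 1\{Y_e=Y'_e\}\ge\tfrac12\mu N-O(N/L).\tag{9}$$

*2) Almost every output slot reads one channel slot.* Condition on $\Omega=\omega$. Let $p_e$ be the largest probability of a value of $Y_e$, and let $\kappa_e\le p_e$ be the sum of the squared probabilities. The variable $Y_e$ takes at most $q^{k-r_e}$ values, so
$$H(Y_e|\Omega=\omega)\le1+(1-p_e)(k-r_e)L\le1+(k-r_e)L-p_eL.$$
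Summing over $e$ and comparing with (8) gives $\mathbb E\sum_e\kappa_e=O(N/L)$.

Given $\omega$, the $B_j$ are independent and the rest of $\mathbf B$ is fixed. Lemma 5 therefore applies to each $Y_e$, with parameter
$$\delta_e=\tfrac12+\kappa_e-\mathbb P[Y_e=Y_e'\mid\omega]\ge0.$$
By (9) and $1\le r_e\le2t$, we have $\mathbb E\sum_e\delta_e\le\mathbb E\sum_er_e\delta_e=O(N/L)$. We obtain a channel slot $\sigma_\omega(e)$ and an estimate $\hat Y_e=f_{\omega,e}(B_{\sigma_\omega(e)})$ for each $e$. Each estimate passes through $X_e$, and the expected number of wrong estimates is $O(N/L)$. By Fano's inequality, $H(\mathbf Y|\hat{\mathbf Y},\Omega)=O(N)$.

*3) The map $\sigma_\omega$ is almost a weight-preserving bijection.* Put $\Gamma_j=\sum_{e:\sigma_\omega(e)=j}(k-r_e)$. Given $\omega$, the estimates that read slot $j$ jointly take at most $q^{\min\{\Gamma_j,\,k-s_j\}}$ values. Both $\Gamma_j$ and $k-s_j$ sum to $(k-\mu)N$ over $j$. Hence
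$$H(\mathbf Y|\Omega)\le(k-\mu)NL-\frac L2\,\mathbb E\sum_j|\Gamma_j-(k-s_j)|+O(N).$$
By (8), the expected number of slots $j$ with $\Gamma_j\ne k-s_j$ is $O(N/L)$.

Since $k>4t$, the equality $\Gamma_j=k-s_j$ forces $j$ to have exactly one preimage $e$, with $r_e=s_j$. In particular, $e$ is primary exactly when $j$ is. Keep $\sigma_\omega$ on these preimages, and redefine it elsewhere to obtain a bijection that maps primary slots to primary slots. Then
$$\mathbb E\,\big|\{e:\ Y_e\ne f_{\Omega,e}(B_{\sigma_\Omega(e)})\ \text{ or }\ r_e\ne s_{\sigma_\Omega(e)}\}\big|=O(N/L).\tag{10}$$

*4) Node $\mathsf Y$ almost knows the bijection.* Put $\pi=\sigma_{\Omega'}$ and $\mathcal E=\{e:\pi(e)\ne\sigma_\Omega(e)\}$. Conditional independence gives $I(\Omega\Omega';\mathbf B\mathbf Y)\le2I(\Omega;\mathbf B\mathbf Y)$. By (6) and (7),
$$H(\mathbf Y|\Omega\Omega')\ge(k-2\mu)NL-O(N).\tag{11}$$

Choose a largest set of pairwise nonconsecutive elements in each nontrivial cycle of $\sigma_\Omega^{-1}\pi$. Their union $\mathcal E_0$ satisfies $|\mathcal E_0|\ge|\mathcal E|/3$ and $\pi(\mathcal E_0)\cap\sigma_\Omega(\mathcal E_0)=\emptyset$. Estimate $Y_e$ by $f_{\Omega',e}(B_{\pi(e)})$ for $e\in\mathcal E_0$, and by $f_{\Omega,e}(B_{\sigma_\Omega(e)})$ otherwise. None of these estimates reads a slot in $\sigma_\Omega(\mathcal E_0)$.

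The triple $(\Omega',\mathbf B,\mathbf Y)$ has the same pmf as $(\Omega,\mathbf B,\mathbf Y)$. By (10), only $O(N/L)$ estimates are wrong on average. Thus
$$H(\mathbf Y|\Omega\Omega')\le\big(N-\tfrac13\mathbb E|\mathcal E|\big)kL+O(N).$$
Comparison with (11) yields $\mathbb E|\mathcal E|\le6\mu N/k+O(N/L)$. Together with (10), this proves the lemma. ∎

**Lemma 7 (Exponential converse).** *From $(m,d,\gamma)$ one can compute $k$, $q$ and a rational $c>0$ with the following property. If $\dim\mathcal C_\tau\le(1-\gamma)n$ for all $n$ and $\tau$, then every stochastic code for $(Q_0,W_0)$ without common randomness, of any length $n$, has $\operatorname{ov}(\hat P,Q_0^n)<2^{-cn}$.*

*Proof.* Choose a rational $\eta_0\in(0,\frac14]$ with $m(h_2(2\eta_0)+4d\eta_0)<\gamma/3$. Choose $k$, and then $q$, so that $\eta\le\eta_0$ in Lemma 6. Finally choose $c\le\frac14$ so that $c+\zeta<\gamma/3$. Suppose that some code has overlap at least $2^{-cn}$, and apply Lemmas 4 and 6.

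By (6) and (7), $H(\mathbf X|\mathbf B\mathbf Y)\ge\Lambda+n(1-c-\zeta)$. Also $H(\mathbf X|\mathbf v\mathbf Y)\le\Lambda$, since $Y_e$ passes through exactly $\binom q{r_e}$ configurations of weight $r_e$. Therefore
$$H(\mathbf v|\mathbf B\mathbf Y)\ge n(1-\gamma/3).\tag{12}$$

On primary slots, $\pi$ defines a bijection from source ports to channel ports. Use it to pull back the channel's pairing to a matching $\tau$, and the channel's input labels to a labeling $\tilde{\mathbf v}=(\tilde\alpha,\tilde\beta)$. The weight of a primary slot determines its label. Hence $\mathbf z=\mathbf v+\tilde{\mathbf v}$ is nonzero at no more than $2\eta_0mn$ ports on average, and
$$H(\mathbf z)\le mn\big(h_2(2\eta_0)+4d\eta_0\big)\le n\gamma/3.$$

Now $\Omega'$ determines $\tau$, and then $\mathbf B$ determines $\tilde\beta+\tau\tilde\alpha$. With $\mathbf z$, this determines $\beta+\tau\alpha$. Moreover, $\mathbf Y$ contains $F\mathbf v$. These data confine $\mathbf v$ to one coset of $\mathcal C_\tau$, so
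$$H(\mathbf v|\mathbf B\mathbf Y)=H(\mathbf v|\mathbf B\mathbf Y\Omega')\le H(\mathbf z)+(1-\gamma)n\le n(1-2\gamma/3).$$
This contradicts (12). ∎

### D. Consequences for the Capacity Region

**Theorem 2.** *An algorithm maps each Turing machine $\mathsf M$ and integer $K\ge1$ to a pmf $Q_{XY}$ and a DMC $W$, with finite alphabets, rational entries and $I(X;Y)<\mathbb C_W$, such that the following hold.*

1. *If $\mathsf M$ halts, then for some $n$ a code with $R_o=\rho_1=\rho_2=0$ has $\hat P=Q^n_{XY}$.*
2. *If $\mathsf M$ does not halt, then for every $n$, every stochastic code with $R_o\le K$ has*
$$\|\hat P-Q_{XY}^n\|_{TV}\ge1-2^{-Kn}.$$
*This remains true if $W$ is supplemented by a noiseless link of $K$ bits per action.*

*Proof.* Obtain $(Q_0,W_0)$ and $c$ from Lemmas 2 and 7. Put $b=\lceil3K/c\rceil$ and $(Q_{XY},W)=(Q_0^b,W_0^b)$. The inequality $I(X;Y)<\mathbb C_W$ follows from (5). Part 1 follows by running $b$ copies of the code in Lemma 3.

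For part 2, fix a value $j$ of the common randomness and a message $u$ on the extra link. Let the encoder act as if $J=j$ and discard its link message. Let the decoder act as if it had been given $(j,u)$. This is a stochastic code of length $bn$ for $(Q_0,W_0)$ without common randomness. Call its induced pmf $\hat P_{j,u}$. Then $\hat P\le\sum_{j,u}\hat P_{j,u}$ pointwise, and Lemma 7 gives
$$\operatorname{ov}(\hat P,Q^n_{XY})\le\sum_{j,u}\operatorname{ov}(\hat P_{j,u},Q^n_{XY})\le2^{2Kn-cbn}\le2^{-Kn}.\qquad∎$$

*Remark.* In both cases $R_o^*$ is finite: apply Theorem 1 with $U=(Y,A)$, where $A$ is capacity-achieving and independent of $(X,Y)$. Theorem 2 separates $R_o^*=0$ from $R_o^*\ge K$, so no algorithm approximates $R_o^*$ within any fixed additive error or factor. Telling the two cases apart is exactly as hard as the halting problem, since a search finds the code in part 1. That code is exact for every input sequence, so the theorem also covers the exact and worst-case models of [6].

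A *finite-letter formula* is an algorithm that maps each rational pair $(Q_{XY},W)$ to the following data:

- finitely many random variables with specified finite alphabets;
- finitely many rational polynomial equations on their joint pmf, such as prescribed marginals and Markov chains;
- finitely many non-strict inequalities, linear with rational coefficients in the rates and in joint entropies.

It describes the set of triples that satisfy the inequalities for some pmf obeying the equations. This includes single-letter regions with computable cardinality bounds, and their extensions to any computable number of letters.

**Corollary 1.** *No finite-letter formula describes $\mathcal R$ for all rational pairs $(Q_{XY},W)$.*

*Proof.* Suppose that the described set omits $(0,0,0)$. Then every pmf violates some constraint by a positive margin, and by compactness the margin is uniform. Polynomials and entropies have computable moduli of continuity, so a sufficiently fine grid certifies this. Omission of the origin can thus be confirmed in finite time. By Theorem 2, a correct formula would confirm non-halting for exactly the non-halting machines, which is impossible. ∎

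**Corollary 2.** *Let $K\ge1$ be an integer and let $\ell=\ell(Q_{XY},W)\ge1$ be any computable integer-valued function. There is a rational pair that admits exact coordination without randomness, but for which every triple obtained from Theorem 1 applied to $(Q^\ell_{XY},W^\ell)$ has $R_o>K$ bits per action. The same holds for the inner bounds of [1] and [6].*

*Proof.* For the pair in Theorem 2, consider the statement that some admissible pmf for $(Q^\ell_{XY},W^\ell)$ satisfies
$$I(U;X^\ell)\le I(U;B^\ell),\qquad I(U;X^\ell Y^\ell)-I(U;B^\ell)\le\ell K.\tag{13}$$
Each of the three bounds requires (13) in order to contain a point with $R_o\le K$.

By Carathéodory's theorem, we may take $|\mathcal U|\le|\mathcal X|^\ell|\mathcal Y|^\ell+|\mathcal B|^\ell+2$. It suffices to preserve $P_{X^\ell Y^\ell}$, $P_{B^\ell}$ and the two differences of conditional entropies given $U$ that appear in (13). As in Corollary 1, the failure of (13) can then be confirmed in finite time.

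Suppose that (13) holds. Add a noiseless link of one bit per action, and append its independent uniform input to $U$. Both inequalities become strict, so Theorem 1 achieves $R_o=K$ for large $\rho_1,\rho_2$. By Theorem 2, $\mathsf M$ halts.

Thus (13) fails for every non-halting machine. Since non-halting cannot be confirmed in general, (13) must also fail for some halting machine. That machine gives the required pair. ∎

## VI. An Example

As in [1], let $X$ be a uniform bit, and let $Q_{Y|X}$ and $W$ be binary symmetric channels with crossover probabilities $p$ and $p_o$, where $0<p_o<p\le\frac12$. Proposition 1 gives the whole capacity region:
$$R_o+\rho_1+\rho_2\ge\rho^*=h_2(p)-h_2(p_o).$$

The point $(0,0,\rho^*)$ lies outside the closure of the inner bound of [1]. Suppose otherwise. Then (1), Carathéodory's theorem and compactness give an admissible pmf with $I(UA;Y|X)=0$ and $H(Y|UB)\le\rho^*$. By (4),
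$$I(B;Y|UAX)\ge h_2(p_o)=H(B|UAX),$$
so $B$ is a function of $(U,A,X,Y)$. Both values of $B$ are possible given $(U,A,X)$. Hence, for each $u$, the pmfs $P_{Y|UB}(\cdot|u,0)$ and $P_{Y|UB}(\cdot|u,1)$ have disjoint supports. Since $Y$ is binary, $H(Y|UB)=0$. Now (4) gives $h_2(p)\le h_2(p_o)$, a contradiction.

## VII. Summary and Concluding Remarks

We have enlarged the inner bound for strong coordination over a DMC and determined the capacity region for a class of additive problems. For general targets and channels, the region cannot be computed or approximated, and so it has no finite-letter formula. This contrasts with the two limiting cases of a noiseless link and of unlimited common randomness, which both have single-letter answers.

The alphabets in Theorem 2 grow with the machine and with $K$. Our proof therefore does not exclude a formula for particular small alphabets, such as for simulating a binary symmetric channel over a binary erasure channel [6]. It also leaves open whether $R_o^*$ can be an uncomputable real number for a single rational pair.

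## Appendix A: Proof of Lemma 2

Take $(\mathcal G,\mathcal K,\mathcal D,\lambda)$ from Theorem A, and let $\ell$ bound the lengths of the words in $\mathcal K$. A *color* is a vector $\chi\in\{0,1,2,3\}^{\mathcal K}$ with $\{w:\chi_w=0\}\in\mathcal D$. Let $\mathcal Z$ be the set of colors.

Each vertex has ports named $g^+$ and $g^-$ for $g\in\mathcal G$, a port named $*$, and one port for each color. We add a dummy port if needed to make $m$ even. Put
$$\gamma=\frac{\lambda}{2+2|\mathcal Z||\mathcal K|(\ell+1)}.$$

*1) Matrix identities.* For port names $a,b$, let $\tau_{ba}$ be the $n\times n$ matrix over $\mathbb F_2$ whose $(i',i)$ entry is $1$ exactly when $\tau(i,a)=(i',b)$. Then $\tau_{ab}=\tau_{ba}^{\mathsf T}$, and $\tau_{ab}\tau_{ba}$ is the diagonal projection onto the vertices whose port $a$ is matched to a port named $b$.

A vertex *has color $\chi$* if its port $*$ is matched to a port named $\chi$. The projection onto these vertices is $D_\chi=\tau_{*\chi}\tau_{\chi*}$. For a word $w$, form $w(\tau)$ by substituting $\tau_{g^-g^+}$ for $g$ and $\tau_{g^+g^-}$ for $g^{-1}$. Consider the following finite list of noncommutative polynomials in the $\tau_{ba}$:
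$$1+\tau_{g^+g^-}\tau_{g^-g^+},\qquad 1+\sum_{\chi\in\mathcal Z}D_\chi,\qquad (1+w(\tau))D_\chi\ \ (\chi_w=0),\qquad D_\chi w(\tau)D_\chi\ \ (\chi_w\ne0).\tag{14}$$

Suppose that all points are valid for $\sigma$. Put $\chi(i)_w=0$ if $w(\sigma)$ fixes $i$. On each nontrivial cycle of $w(\sigma)$, choose $\chi(i)_w\in\{1,2,3\}$ so that consecutive points get different values. Match $(i,g^+)$ with $(\sigma_gi,g^-)$, and $(i,*)$ with $(i,\chi(i))$. Match the remaining ports of each vertex among themselves. All matrices in (14) then vanish.

Conversely, suppose that for some $\tau$ all matrices in (14) have rank at most $\gamma n$. The partial injection $\tau_{g^-g^+}$ is then defined on all but $\gamma n$ vertices. Extend it to a permutation $\sigma_g$. Telescoping gives $\operatorname{rank}(w(\sigma)-w(\tau))\le\ell\gamma n$. So the last two types of matrices in (14) have rank at most $(\ell+1)\gamma n$ after $w(\tau)$ is replaced by $w(\sigma)$.

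The nonzero columns of $(1+w(\sigma))D_\chi$ are the edge vectors of a disjoint union of paths and cycles of length at least two. Its rank is therefore at least half the number of vertices of color $\chi$ moved by $w(\sigma)$. The rank of $D_\chi w(\sigma)D_\chi$ is at least the number of vertices of color $\chi$ fixed by $w(\sigma)$. At most $\gamma n$ vertices have no color.

It follows that all but
$$\gamma n\big(1+2|\mathcal Z||\mathcal K|(\ell+1)\big)<\lambda n$$
vertices have a color whose zero entries are exactly the words fixing them. These vertices are valid, so $\mathsf M$ halts.

Thus the common kernel of the matrices (14) has dimension $n$ for some $n$ and $\tau$ if $\mathsf M$ halts. Otherwise it always has dimension at most $(1-\gamma)n$.

*2) Linearization.* Let $\mathcal N$ consist of the formal monomials in (14) and all their suffixes, including the empty monomial $\emptyset$. Put $d=|\mathcal N|$. A labeling is then a family of vectors $\alpha_{a,u},\beta_{a,u}\in\mathbb F_2^n$, indexed by port names $a$ and monomials $u\in\mathcal N$. The condition $\beta=\tau\alpha$ reads $\beta_{b,u}=\sum_a\tau_{ba}\alpha_{a,u}$.

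Write $z_\emptyset=\alpha_{*,\emptyset}$, and $z_u=\beta_{b,u}$ for $u=\tau_{ba}u'$. Impose these equations:

- $\alpha_{a,\emptyset}=0$ for $a\ne*$;
- for $u=\tau_{ba}u'$, both $\alpha_{a,u}=z_{u'}$ and $\alpha_{a',u}=0$ for $a'\ne a$;
- $\sum_up_uz_u=0$ for each polynomial $\sum_up_uu$ in (14).

They impose the same linear conditions separately at every vertex, and so have the form $F\mathbf v=0$.

When $\beta=\tau\alpha$, induction on the length of $u$ shows that the first two groups of equations have exactly one solution for each $z_\emptyset$, and that $z_u=u(\tau)z_\emptyset$. The third group says that $z_\emptyset$ lies in the common kernel of (14). Hence $\mathcal C_\tau$ is isomorphic to that kernel. Finally, the coordinates $\beta_{a,\emptyset}$ do not occur in $F$, so $\dim\ker F\ge m\ge2$. ∎

## Appendix B: Proof of Lemma 5

Let $\mathbf e_Y$ be the unit vector indexed by $Y$, and let $\phi=\mathbb E[\mathbf e_Y|Z]$. Write $\phi=\sum_{S\subseteq[N]}\phi_S$ for its orthogonal (Efron–Stein) decomposition [22, Ch. 8], and put $w_S=\mathbb E\|\phi_S\|^2$. Then
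$$w_\emptyset=\kappa,\qquad\sum_Sw_S\le1,\qquad\mathbb P[Y=Y']=\sum_S2^{-|S|}w_S.$$
Put $w(T)=\sum_{j\in T}w_{\{j\}}$ and $\bar w=w([N])$. We have $\mathbb P[Y=Y']\le\kappa+\bar w/2+(1-\bar w)/4$. Therefore
$$0\le\kappa\le1-\bar w\le4\delta.$$

Fix $T\subseteq[N]$, and let $u=\mathbb E[\mathbf e_Y|Z_T]$ and $u'=\mathbb E[\mathbf e_Y|Z_{T^c}]$. These are independent probability vectors with
$$\mathbb E\langle u,u'\rangle=\kappa,\qquad\mathbb E\|u\|^2\ge\kappa+w(T),\qquad\mathbb E\|u'\|^2\ge\kappa+w(T^c).$$
Hence
$$\mathbb E\|\mathbf e_Y-u-u'\|^2=1-\mathbb E\|u\|^2-\mathbb E\|u'\|^2+2\kappa\le1-\bar w\le4\delta.$$

For any $y$, put $a=\sum_{x\ne y}u_x^2$ and $a'=\sum_{x\ne y}u_x'^2$. Since $u$ and $u'$ are probability vectors,
$$\|u\|^2\|u'\|^2=(u_y^2+a)(u_y'^2+a')\le u_yu'_y+a+a'\le\langle u,u'\rangle+\|\mathbf e_y-u-u'\|^2.$$
Set $y=Y$ and take expectations. By independence, $w(T)w(T^c)\le\kappa+4\delta\le8\delta$. Averaging over a uniformly random $T$ gives $\frac14\big(\bar w^2-\sum_jw_{\{j\}}^2\big)\le8\delta$. Thus
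$$\max_jw_{\{j\}}\ge\sum_jw_{\{j\}}^2\ge\bar w^2-32\delta\ge1-40\delta.$$
For a maximizing $j$, the most likely value of $Y$ given $Z_j$ is correct with probability
$$\mathbb E\big\|\mathbb E[\mathbf e_Y|Z_j]\big\|_\infty\ge\mathbb E\big\|\mathbb E[\mathbf e_Y|Z_j]\big\|^2\ge w_{\{j\}}\ge1-40\delta.\qquad∎$$

## References

[1] S. A. Obead, J. Kliewer and B. N. Vellambi, "Strong coordination over noisy channels," arXiv:1808.05475, 2018.

[2] P. Cuff, H. Permuter and T. Cover, "Coordination capacity," *IEEE Trans. Inf. Theory*, 2010.

[3] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, 2013.

[4] C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor and A. Winter, "The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels," *IEEE Trans. Inf. Theory*, 2014.

[5] B. N. Vellambi, J. Kliewer and M. R. Bloch, "Strong coordination over multi-hop line networks using channel resolvability codebooks," *IEEE Trans. Inf. Theory*, 2018.

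[6] F. Haddadpour, M. H. Yassaee, S. Beigi, A. Gohari and M. R. Aref, "Simulation of a channel with another channel," *IEEE Trans. Inf. Theory*, 2017; arXiv:1305.5901.

[7] A. Oufkir and M. Berta, "Channel dichotomies," arXiv:2610.41858, 2026.

[8] G. Cervia, L. Luzzi, M. Le Treust and M. R. Bloch, "Strong coordination of signals and actions over noisy channels with two-sided state information," arXiv:1801.10543, 2018.

[9] J. Körner, "The concept of single-letterization in information theory," in *Open Problems in Communication and Computation*, Springer, 1987.

[10] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Communications*, 2018.

[11] M. Agarwal, "Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels," arXiv:1804.05977, 2018.

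[12] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, 2023.

[13] A. Bhattacharyya, A. Mehta and Y. Zhao, "On the undecidability of quantum channel capacities," arXiv:2601.22471, 2026.

[14] L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, "The Aldous–Lyons conjecture I: Subgroup tests," arXiv:2408.00110, 2024.

[15] L. Bowen, M. Chapman and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173, 2025.

[16] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, "MIP\* = RE," arXiv:2001.04383, 2020.

[17] A. Chernov, An. Muchnik, A. Romashchenko, A. Shen and N. Vereshchagin, "Upper semi-lattice of binary strings with the relation 'x is simple conditional to y'," *Theoret. Comput. Sci.*, 2002.

[18] E. Friedgut, G. Kalai and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, 2002.

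[19] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, 1986.

[20] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, 2020.

[21] R. M. Tanner, "A recursive approach to low complexity codes," *IEEE Trans. Inf. Theory*, 1981.

[22] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
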